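\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\X}{{\cal X}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large Upper tail and intermediate efficiency of Pearson's chi-square statistic with many cells}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\it Abstract}: This paper determines the logarithmic asymptotics of the upper tail of Pearson's statistic when the number of cells tends to infinity. If the expected counts are bounded away from zero, the result holds for arbitrary cell probabilities and for all thresholds between the central limit zone and the largest value of the statistic. Vanishing expected counts are allowed under an explicit condition. The rate is the infimal convolution of a chi-square rate and the Poisson rate of the least probable cell. For equiprobable cells we deduce the intermediate efficiency of Pearson's test with respect to the likelihood ratio test, for every intermediate rate of convergence of the alternatives and in very sparse, sparse and dense models. In particular, we find the exact distance from the null hypothesis at which Pearson's test starts to lose efficiency. This answers a question left by Ivchenko and Mirakhmedov (1995) and stated as open by Mirakhmedov (2016).

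\section*{1. Introduction}

Goodness-of-fit tests for multinomial data with many cells have been studied for a long time, and they have recently attracted attention in connection with testing over large alphabets; cf. Holst (1972), Quine and Robinson (1985), Rempa{\l}a and Weso{\l}owski (2016), and Gupta and Price (2022). Let $\eta_1,\dots,\eta_k$ be the counts of $n$ observations in $k$ cells with hypothesized probabilities $p_1,\dots,p_k$. The two standard statistics are
\[
\X_n=\sum_{i=1}^k\frac{(\eta_i-np_i)^2}{np_i}
\qquad\mbox{and}\qquad
\Lambda_n=2\sum_{i=1}^k\eta_i\log\frac{\eta_i}{np_i}.
\tag{1.1}
\]
For equiprobable cells and $k\to\infty$, Pearson's statistic $\X_n$ is at least as efficient as the likelihood ratio statistic $\Lambda_n$ in Pitman's sense, and inferior to it in Bahadur's sense; see Holst (1972) and Quine and Robinson (1985). Our aim is to find where and how this ordering is reversed. The suitable notion is the intermediate efficiency of Kallenberg (1983) and Inglot (1999). To compute it one needs the tail of $\X_n$ far outside the central limit zone.

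Let us recall what is known about this tail, restricting ourselves to equiprobable cells. Put $\lambda=n/k$ and consider a deviation of $x$ standard units. Kallenberg (1985) obtained the Gaussian exponent $x^2/2$ in a part of the zone $x=o(\sqrt k)$, assuming $k=o(\sqrt n)$. Mirakhmedov (2020, 2022a) obtained a normal approximation with vanishing relative error for $x=o(k^{1/6}\min\{1,\lambda^{2/3}\})$. Further results with a Gaussian exponent are due to Gupta and Price (2022) and Yu and Miao (2025). At the other end, Quine and Robinson (1985) dealt with the deviations corresponding to fixed alternatives, and Kolodzei (2005) studied large deviations of symmetric statistics which violate Cram\'er's condition. The case of fixed $k$ goes back to Hoeffding (1965).

The results on efficiency are correspondingly incomplete. Let $\eps$ be the chi-square distance of the alternative from the null distribution, and suppose that $\lambda$ has a finite positive limit. The efficiency of $\X_n$ with respect to $\Lambda_n$ exceeds 1 for $\eps\ll n^{-1/3}$ and equals 0 for $\eps\gg n^{-1/3}\log^{2/3}n$; see Ivchenko and Mirakhmedov (1995) and Mirakhmedov (2016, 2022b). Mirakhmedov (2016, Section 2) states the comparison for $\eps\ge n^{-1/3}$ as an open problem, and attributes it to the lack of a deviation theorem for $k^{1/6}\le x=o(k^{1/2})$. For other $\lambda$ the gap can be a power of $n$. For instance, if $\sqrt n\ll k\ll n$, then Mirakhmedov (2022b) gets efficiency 1 for $\eps\ll(n\lambda^2)^{-1/3}$, and shows that the Gaussian exponent fails for $\eps\gg(n\lambda)^{-1/3}\log^{2/3}(k^2/n)$.

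We prove a single formula for the logarithm of the tail of $\X_n$ which covers all these zones and does not require equal cell probabilities. A large value of $\X_n$ can be produced by small fluctuations of all cells, by overfilling the least probable cell, or by both at once. The exponent is the smallest total cost of such a combination. The lower bound given by one overfilled cell is well known and underlies the zero efficiencies quoted above. The competition between a Gaussian part and one large summand is familiar from the work of Nagaev (1969) on independent semiexponential variables; see also Brosset et al. (2020) and Klein et al. (2020). In our problem the summands are dependent and not identically distributed, their tails change with $n$, and the collective part need not be Gaussian.

As a consequence, for $\sqrt n\ll k\ll n^2$ Pearson's test keeps its Pitman efficiency exactly up to the distance
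\[
\eps_c=\Bigl\{\frac{3k}{2n^2}\log^2\frac{k^2}{n}\Bigr\}^{1/3}.
\tag{1.2}
\]
Beyond this distance the efficiency is an explicit decreasing function of $\eps/\eps_c$. We also give the answer for $k=O(\sqrt n)$.

Section 2 describes the model. Section 3 deals with $\Lambda_n$, which serves as the reference statistic. Section 4 contains the main result on the tail of $\X_n$, and Section 5 gives the efficiencies. Some comments follow in Section 6. The proofs are deferred to the Appendix.

\section*{2. Multinomial model and local alternatives}

We test the hypothesis $\mathbb H_0$ that the cell probabilities are $p_1,\dots,p_k$, where $p_1=\min_ip_i>0$. All quantities may vary along a sequence of models, and we always assume that $n\to\infty$ and $k\to\infty$. The notation $a\sim b$ means $a/b\to1$. Put
\[
\lambda_i=np_i,\qquad \lambda=\lambda_1,\qquad V=\sum_{i=1}^k\frac1{p_i}-k^2,\qquad \nu=k+\frac V{2n}.
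\tag{2.1}
\]
If $\zeta$ is the cell of one observation, then $V=\Var(1/p_\zeta)$ under $\mathbb H_0$. We have
\[
k\lambda\le n\qquad\mbox{and}\qquad k\le\nu\le k+\frac{k}{2\lambda}.
\tag{2.2}
\]
Let $P_0$ and $E_0$ refer to $\mathbb H_0$. By Haldane (1937),
\[
E_0\X_n=k-1,\qquad \Var_0\X_n=2(k-1)(1-1/n)+V/n\le2\nu.
\tag{2.3}
\]
We shall use the functions
\[
h(u)=(1+u)\log(1+u)-u,\quad \gamma(t)=\frac{t-\log(1+t)}2,\quad G(s)=\nu\gamma\Bigl(\frac s\nu\Bigr),
\tag{2.4}
\]
defined for $u\ge-1$ and $s,t\ge0$, with $0\log0=0$.

In Sections 3 and 5 the cells are equiprobable, so that $\lambda=n/k$ and $\nu=k$. The model is called very sparse, sparse or dense according to whether $\lambda$ tends to 0, to a finite positive limit, or to infinity. The alternatives have cell probabilities $q_i=(1+u_i)/k$, where $\sum u_i=0$. We set $\eps=k^{-1}\sum u_i^2$ and assume that
\[
\max_i|u_i|\to0\qquad\mbox{and}\qquad n\eps/\sqrt k\to\infty.
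\tag{2.5}
\]
The second condition says that the alternatives are more distant than Pitman's. Note that (2.5) forces $n^2/k\to\infty$. We write $P_1$ and $E_1$ for the probability and the expectation under the alternative.

Let $T_n$ be a statistic whose large values are significant, and let $\ell(T_n)$ be its $p$-value. A sequence $s(T_n)$ is called the intermediate slope of $T_n$ if $-\log\ell(T_n)/s(T_n)\to1$ in $P_1$-probability. For both statistics in (1.1) our results also give $s(T_n)\sim-\log P_0(T_n\ge E_1T_n)$, which is the measure used by Ivchenko and Mirakhmedov (1995).

\section*{3. The intermediate slope of the likelihood ratio statistic $\Lambda_n$}

Put $H(m)=\lambda h(m/\lambda-1)$, so that $\Lambda_n=2\sum H(\eta_i)$. The second difference of $H$ is
\[
w(m)=(m+2)\log(m+2)-2(m+1)\log(m+1)+m\log m.
\]
Let $\xi$ be a Poisson variable with mean $\lambda$, and let $R(\xi)$ be the residual of the linear regression of $2H(\xi)$ on 1 and $\xi$. Define
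\[
\beta=\lambda Ew(\xi),\qquad \tau^2=ER^2(\xi),\qquad \rho(\lambda)=\sqrt2\,\beta/\tau.
\tag{3.1}
\]
The number $\rho(\lambda)$ is the asymptotic correlation of $\X_n$ and $\Lambda_n$ which governs their Pitman efficiency. It is continuous in $\lambda$, lies in $(0,1)$, and tends to 1 as $\lambda\to0$ or $\lambda\to\infty$; see Section A.2. We put $\rho(0)=\rho(\infty)=1$.

\head{Theorem 1.} {\it Let the cells be equiprobable.

\noindent{\rm(i)} If $y/\sqrt k\to\infty$ and $y=o(n)$, then
\[
-\log P_0(\Lambda_n-E_0\Lambda_n\ge\beta y)\sim\rho^2(\lambda)\,G(y).
\tag{3.2}
\]
{\rm(ii)} Under (2.5), $(\Lambda_n-E_0\Lambda_n)/(\beta n\eps)\to1$ in $L_2(P_1)$. Hence $s(\Lambda_n)=\rho^2(\lambda)G(n\eps)$.}

\medskip
In the sparse model (3.2) follows from Ivchenko and Mirakhmedov (1995). In the other two models parts of the range are covered by Kallenberg (1985) and Mirakhmedov (2022a). We need the whole range and give one proof for all three models.

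\section*{4. Moderate and large deviations of Pearson's statistic $\X_n$ under $\mathbb H_0$}

In this section the cell probabilities are arbitrary. Define
\[
J(z)=\lambda h\bigl(\sqrt{z/\lambda}\,\bigr),\qquad
I(y)=\min_{0\le s\le y}\{G(s)+J(y-s)\}.
\tag{4.1}
\]
Here $J(z)$ is the Poisson cost of making the contribution of the least probable cell equal to $z$.

\head{Theorem 2.} {\it Suppose that $y/\sqrt\nu\to\infty$ and $k-1+y\le n(1-p_1)/p_1$. Assume that
\[
\lambda\sqrt\nu/\log\nu\to\infty\qquad\mbox{or}\qquad y=o(\lambda\nu).
\tag{4.2}
\]
Then}
\[
-\log P_0(\X_n\ge k-1+y)\sim I(y).
\tag{4.3}
\]

\head{Remark 1.} The number $n(1-p_1)/p_1$ is the largest value of $\X_n$. The first condition in (4.2) holds whenever the expected counts are bounded away from zero. In that case (4.3) is valid for every attainable threshold outside the central limit zone, without any further assumption. For equiprobable cells the first condition means that $n/(\sqrt k\log k)\to\infty$, and the second one means that $y=o(n)$.

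\head{Remark 2.} The assumption (4.2) cannot be omitted. For equiprobable cells with $n/\sqrt k\to\infty$ and $n=O(\sqrt k\log k)$, the relation (4.3) fails at $y=tn$ for every sufficiently small fixed $t>0$. This is shown in Section A.5.

\medskip
To describe $I$ explicitly, for $x,r\in(0,\infty)$ put
\[
e_1(x)=\min_{0\le b\le1}\Bigl\{b^2+\Bigl(\frac{32(1-b)}{27x^3}\Bigr)^{1/2}\Bigr\},
\tag{4.4}
\]
\[
e_2(x;r)=\frac1{\gamma(x)}\min_{0\le t\le x}\Bigl\{\gamma(t)+rh\Bigl(\sqrt{\frac{x-t}r}\Bigr)\Bigr\},\qquad
e_3(x)=\frac{2h(\sqrt x)}x.
\tag{4.5}
\]
Each of these functions is given the value 1 at $x=0$ and the value 0 at $x=\infty$.

\head{Proposition 1.} {\it Let $x\in[0,\infty]$.

\noindent{\rm(i)} Suppose $\lambda/\nu\to0$ and put $y_c=\{\frac32\nu^2\lambda\log^2(\nu/\lambda)\}^{1/3}$. If $y/y_c\to x$, then $I(y)/G(y)\to e_1(x)$. Moreover, $e_1=1$ on $[0,1]$, and $e_1$ decreases strictly to 0 on $[1,\infty]$.

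\noindent{\rm(ii)} If $\lambda/\nu\to r\in(0,\infty)$ and $y/\nu\to x$, then $I(y)/G(y)\to e_2(x;r)$.

\noindent{\rm(iii)} If $\lambda/\nu\to\infty$ and $y/\lambda\to x$, then $I(y)/G(y)\to e_3(x)$.}

\head{Remark 3.} Suppose that $\nu\sim k$, as happens for equiprobable cells and whenever $\lambda\to\infty$. Then the exponent of the tabulated $\chi^2_{k-1}$ tail at $k-1+y$ is asymptotic to $G(y)$. Thus Proposition 1 gives the limiting ratio of the logarithms of the true and the nominal $p$-values. In the sparse model this ratio is 1 for levels $\alpha$ with $\log(1/\alpha)$ up to $\frac14(\frac94k\lambda^2\log^4k)^{1/3}$. It is smaller than 1 when $\log(1/\alpha)$ exceeds this bound by a fixed factor.

\section*{5. Intermediate efficiency of $\X_n$ with respect to $\Lambda_n$}

We return to equiprobable cells and first compare the slopes. Let $e_{\X\Lambda}$ denote the limit of $s(\X_n)/s(\Lambda_n)$.

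\head{Theorem 3.} {\it Under (2.5), $(\X_n-k+1)/(n\eps)\to1$ in $L_2(P_1)$ and $s(\X_n)=I(n\eps)$. Consequently, for $x\in[0,\infty]$ the following statements hold.

\noindent{\rm(i)} If $n/k^2\to0$, $\lambda\to\lambda_0\in[0,\infty]$ and $\eps/\eps_c\to x$, with $\eps_c$ given by (1.2), then $e_{\X\Lambda}=e_1(x)/\rho^2(\lambda_0)$.

\noindent{\rm(ii)} If $n/k^2\to r\in(0,\infty)$ and $\lambda\eps\to x$, then $e_{\X\Lambda}=e_2(x;r)$.

\noindent{\rm(iii)} If $n/k^2\to\infty$ and $k\eps\to x$, then $e_{\X\Lambda}=e_3(x)$.}

\medskip
Every sequence satisfying (2.5) has a subsequence of one of these three types.

We now pass to sample sizes. Fix a power $\pi\in(0,1)$ and take any levels $\alpha$ with $\log(1/\alpha)\sim I(n\eps)$. By Theorem 3, only such levels can keep the power of $\X_n$ away from 0 and 1. A test rejects when its $p$-value is at most $\alpha$. Let $n_\X$ and $n_\Lambda$ be the smallest sample sizes from which on the respective tests have power at least $\pi$.

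One has to specify what happens to the cells when the sample size $m$ varies. We consider two conventions.

\smallskip\noindent
(F) The cells and the alternative do not depend on $m$.

\noindent
(P) There are $\lceil m/\lambda\rceil$ equiprobable cells. The alternative has distance $(1+o(1))\eps$ and satisfies $\max|u_i|=o(1)$, uniformly in $m\ge\eps^{-2}$.

\smallskip\noindent
In the sparse model, Quine and Robinson (1985) and Mirakhmedov (2022b) let the number of cells grow proportionally to the sample size, as in (P).

\head{Theorem 4.} {\it Assume (2.5).

\noindent{\rm(i)} Let $\lambda\to\lambda_0\in(0,\infty)$ and $\eps/\eps_c\to x\in[0,\infty]$. Then, under {\rm(P)},
\[
n_\X\sim n\qquad\mbox{and}\qquad\frac{n_\Lambda}{n_\X}\to\frac{e_1(x)}{\rho^2(\lambda_0)}.
\tag{5.1}
\]
{\rm(ii)} Let $\lambda\to0$ or $\lambda\to\infty$. Then, under {\rm(F)},
\[
n_\X\sim n\qquad\mbox{and}\qquad\frac{n_\Lambda}{n_\X}-\frac{G^{-1}(I(n\eps))}{n\eps}\to0.
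\tag{5.2}
\]
In particular, the limit of $n_\Lambda/n_\X$ is $\sqrt{e_1(x)}$ in case {\rm(i)} of Theorem 3 and $e_3(x)$ in case {\rm(iii)}.}

\head{Remark 4.} The relation (5.1) solves the problem quoted in Section 1. In the sparse model $\eps_c\sim(3/(2\lambda_0))^{1/3}n^{-1/3}\log^{2/3}n$. Pearson's test keeps its full advantage $\rho^{-2}(\lambda_0)$ up to $\eps_c$, so nothing changes at $\eps$ of order $n^{-1/3}$. The two tests are equally efficient at $x_0\eps_c$, where $x_0>1$ is the unique root of $e_1(x)=\rho^2(\lambda_0)$. The likelihood ratio test is better beyond this point.

\section*{6. Discussion}

Under (4.2), the null distribution enters the tail exponent of $\X_n$ through two numbers only, the smallest expected count $\lambda$ and the variance parameter $\nu$. Their ratio determines how the chi-square exponent breaks down. If $\lambda\ll\nu$, it fails at a definite threshold lying inside the Gaussian zone. If $\lambda\gg\nu$, it deteriorates gradually at $y$ of order $\lambda$. For equiprobable cells the border between these cases is at $k$ of order $\sqrt n$. By Theorem 1, no such loss occurs for $\Lambda_n$ in the intermediate range.

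Our results concern the logarithmic scale, which is the one needed for efficiency. They do not provide a relative error for the tail probability, and in this respect the theorems of Mirakhmedov (2020, 2022a) remain more precise within their narrower zone. We have not treated composite hypotheses or the range where (4.2) fails. The proof of Remark 2 shows that in this range a third mechanism appears, namely a Poisson excess of doubly occupied cells.

\section*{Appendix: Proofs}

Throughout, $c$ and $C$ are positive constants and $\delta$ is a small fixed positive number. We pass freely to subsequences along which the ratios under consideration converge in $[0,\infty]$. We write $I=I(y)$, $E[W;A]=E[W\ind_A]$ and $\bar\Phi=1-\Phi$, where $\Phi$ is the standard normal distribution function.

\subsection*{A.1. Auxiliary facts}

The function
\[
\psi(u)=\frac{h(u)}{u^2}=\int_0^1\frac{1-t}{1+tu}\,dt
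\]
decreases on $[-1,\infty)$. It satisfies $\psi(-1)=1$, $\psi(0)=1/2$ and $\psi(u)\sim u^{-1}\log u$ as $u\to\infty$. Also, $h(u)\ge\frac u2\log(1+u)$ for $u\ge0$.

We have $J(z)=z\psi(u)$ and $J'(z)=\log(1+u)/(2u)$, where $u=\sqrt{z/\lambda}$. Hence $J$ is concave and subadditive, increases with $\lambda$, and satisfies $J(z)\le z/2$. Next, $G'(s)=s/(2\nu+2s)<1/2$. Hence $G$ is convex and decreases with $\nu$, while $G(s)/s^2$ decreases in $s$ from the value $1/(4\nu)$. Using also the convexity of $h$, for $a\ge1$ we get
\[
\begin{gathered}
aG(s)\le G(as)\le a^2G(s),\qquad \sqrt a\,J(z)\le J(az)\le aJ(z),\\
\sqrt a\,I\le I(ay)\le a^2I,\qquad \tfrac14\min\{G(y),J(y)\}\le I\le\min\{G(y),J(y)\}.
\end{gathered}
\tag{A.1}
\]

\head{Lemma A.1.} {\it {\rm(i)} If $J(y)/G(y)\to\infty$, then $I\sim G(y)$. If $G(y)/J(y)\to\infty$ or $y/\nu\to\infty$, then $I\sim J(y)$.

\noindent{\rm(ii)} If $y/\sqrt\nu\to\infty$ and (4.2) holds, then $\lambda\sqrt\nu\to\infty$, $J(y)/\log\nu\to\infty$, $I\to\infty$ and $I=o(\lambda y)$.}

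\head{Proof.} (i) Let $s$ attain the minimum in (4.1). Suppose $J(y)/G(y)\to\infty$. Since $(1-s/y)J(y)\le J(y-s)\le G(y)$, we have $s\sim y$, and so $I\sim G(y)$. Suppose $G(y)/J(y)\to\infty$. Since $(s/y)^2G(y)\le G(s)\le J(y)$, we have $s=o(y)$, and so $I\sim J(y)$. Finally, let $y/\nu\to\infty$. If $s=o(y)$, we conclude as before. If $s\ge cy$, then $G(s)\sim s/2\ge J(s)$, and we use the subadditivity of $J$.

(ii) The first claim is clear under either condition in (4.2). Put $\lambda'=\min\{1,\lambda\}$. As $J$ increases with $\lambda$, for large $n$ we have
\[
J(y)\ge J(\sqrt\nu)\ge\tfrac12(\lambda'\sqrt\nu)^{1/2}\log(1+\nu^{1/4}).
\]
This gives the second claim. Since $G(y)\to\infty$, the third one follows from (A.1). Fix $r>0$. If $y\le r\lambda\nu$, then $I/y\le y/(4\nu)\le r\lambda/4$. If $y>r\lambda\nu$ for arbitrarily large $n$, then the first condition in (4.2) holds, and for these $n$ we get $I/y\le\psi(\sqrt{r\nu})=O(\nu^{-1/2}\log\nu)=o(\lambda)$.\done

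Let $\xi$ be a Poisson variable with mean $\mu$. Put $U=(\xi-\mu)/\sqrt\mu$, $H=\mu h(\xi/\mu-1)$ and
\[
Q=U^2-\xi/\mu=\xi(\xi-1)/\mu-2\xi+\mu.
\]
The variable $Q$ is orthogonal to 1 and $\xi$, and $EQ^2=2$. Stirling's formula and Chernoff's inequality give
\[
P(\xi=m)\le\frac{e^{-\mu h(m/\mu-1)}}{\sqrt{\max\{m,1\}}},\qquad P(H\ge t)\le2e^{-t}.
\tag{A.2}
\]
Integrating the second bound, and using the explicit Laplace transform of $U$, we get for every $t\ge0$
\[
E\bigl[e^{(1-\delta)H};H\ge t\bigr]\le\frac2\delta e^{-\delta t},\qquad \sup_{\mu\ge1}Ee^{t|U|}<\infty.
\tag{A.3}
\]

We shall use the following three known results.

\smallskip\noindent
(ZS) Let $B$ be binomial with parameters $n$ and $p$, and let $m$ be an integer with $np\le m\le n$. Then $P(B\ge m)\ge\bar\Phi(\{2nK(m/n,p)\}^{1/2})$, where $K(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$; see Zubkov and Serov (2013). Passing to the limit gives $P(\xi\ge m)\ge\bar\Phi(\{2\mu h(m/\mu-1)\}^{1/2})$ for integers $m\ge\mu$.

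\smallskip\noindent
(LL) Consider sums of independent integer variables with log-concave distributions. Suppose that the sums have integer means $n$, variances $\sigma^2\to\infty$ and Lyapunov ratios tending to 0. Then the probability of the value $n$ is asymptotic to $(2\pi\sigma^2)^{-1/2}$. Indeed, convolution preserves log-concavity (Hoggar, 1974), and for log-concave laws the central limit theorem implies the local one (Bender, 1973).

\smallskip\noindent
(PS) Suppose that $a_n\to\infty$ and $a_n^{-1}\log Ee^{\theta T_n}\to g(\theta)$ for $\theta\in(0,\theta_1)$, where $g$ is smooth and strictly convex. If $x_n\to g'(\theta)$ for some $\theta\in(0,\theta_1)$, then $-a_n^{-1}\log P(T_n\ge a_nx_n)\to\theta g'(\theta)-g(\theta)$; see Plachky and Steinebach (1975).

\subsection*{A.2. Proof of Theorem 1}

Here $U$ and $Q$ refer to $\mu=\lambda$. We have $w(m)=\int_0^1\!\int_0^1(m+s+t)^{-1}ds\,dt$, and also $w(m)=2\log\frac{m+2}{m+1}+m\log\frac{m(m+2)}{(m+1)^2}$. Hence $(m+1)w(m)\to1$ as $m\to\infty$, and
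\[
\frac1{m+1}\le w(m)\le2\log\frac{m+2}{m+1}\le\frac2{m+1}.
\tag{A.4}
\]
Therefore $1-e^{-\lambda}\le\beta\le2(1-e^{-\lambda})$.

Writing $\Delta$ for the forward difference, we have $Ef(\xi)Q=\lambda E\Delta^2f(\xi)$. So $ERQ=2\beta$, and $\rho$ is the correlation of $R$ and $Q$. It is continuous in $\lambda$, and it is smaller than 1 because $H$ is not a quadratic polynomial.

If $\lambda\to\infty$, then $2H(\xi)-U^2=U^2\{2\psi(U/\sqrt\lambda)-1\}\to0$ in $L_2$, so $\|R-Q\|_2\to0$. If $\lambda\to0$, then $\|R-(2\log2)\lambda Q\|_2=O(\lambda^{3/2})$, because $m\log m=m(m-1)\log2$ for $m\le2$. In both cases $\rho\to1$. Thus $\inf\rho>0$, and both $\beta$ and $\tau$ are of exact order $\min\{1,\lambda\}$.

\head{Proof of (i) for $y=o(k)$.} If $\lambda\ge1$, then (A.3) bounds the variance of $H(\xi)$, so $|R|\le2H+C(1+|U|)$. If $\lambda\le1$, then $E\xi\log\xi$ and $E\xi^2\log\xi$ are $O(\lambda^2)$, so $|R(m)-2m\log m|\le C\lambda(m+\lambda)$. Put $B=|R|+\tau|U|$. Using (A.3) in the first case and summing over $m$ in the second one, we obtain
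\[
\begin{gathered}
EB^3e^{B/8}\le C\tau^2,\qquad E(\xi-\lambda)^2Be^{B/8}\le C\lambda,\\
E|\xi-\lambda|^3e^{B/8}\le C(\lambda+\lambda^{3/2}).
\end{gathered}
\tag{A.5}
\]

Let $\theta\to0$ with $\theta\ne0$. By (A.5) and the orthogonality of $R$ and $U$,
\[
\phi(t):=\log Ee^{\theta(R+t\tau U)}=\tfrac12\theta^2\tau^2(1+t^2+o(1))
\]
uniformly in $|t|\le1$. So the convex function $\phi$ has a minimum at some $t_*\to0$. Let $\xi_1^*,\dots,\xi_k^*$ be independent, each with density $\exp\{\theta(R+t_*\tau U)-\phi(t_*)\}$ with respect to the law of $\xi$. Their mean is $\lambda$, since $\phi'(t_*)=0$.

A multinomial vector is a vector of independent Poisson variables conditioned on their sum. Therefore
\[
E_0\exp\Bigl\{\theta\sum_iR(\eta_i)\Bigr\}=e^{k\phi(t_*)}\,\frac{P(\sum_i\xi_i^*=n)}{e^{-n}n^n/n!}.
\tag{A.6}
\]
By (A.5), $\Var\xi_1^*\sim\lambda$, and the Lyapunov ratio of $\sum\xi_i^*$ is $O(n^{-1/2}+k^{-1/2})$. The second difference of $\log P(\xi_1^*=m)$ equals $2\theta w(m)-\log\frac{m+2}{m+1}$. By (A.4) it is nonpositive for $\theta\le1/4$. So (LL) shows that the fraction in (A.6) tends to 1, and
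\[
\log E_0\exp\Bigl\{\theta\sum_iR(\eta_i)\Bigr\}=(\tfrac12+o(1))k\tau^2\theta^2+o(1).
\tag{A.7}
\]

Put $\theta_n=\beta y/(k\tau^2)$. This number is of order $y/\min\{k,n\}$, so it tends to 0. Also, $a_n:=k\tau^2\theta_n^2=\rho^2y^2/(2k)\to\infty$. Apply (A.7) with $\theta=a\theta_n$ for fixed $a\ne0$. Jensen's inequality, used for small $a$ of both signs, gives
\[
E_0\Lambda_n-2kEH(\xi)=E_0\sum_iR(\eta_i)=o(\beta y).
\tag{A.8}
\]
Now apply (PS) to $T_n=\theta_n\sum R(\eta_i)$, with $g(a)=a^2/2$ and $x_n\to1$. It shows that the left side of (3.2) is asymptotic to $a_n/2\sim\rho^2G(y)$.

\head{Proof of (i) for $y\ge ck$.} Since $y=o(n)$, we have $\lambda\to\infty$. So $\beta$, $\rho$ and $2EH(\xi)$ tend to 1, and (A.8) with $k^{3/4}$ in place of $y$ gives $E_0\Lambda_n\sim k$. We claim that for fixed $\theta\in(0,1/2)$
\[
k^{-1}\log E_0e^{\theta\Lambda_n}\to-\tfrac12\log(1-2\theta).
\tag{A.9}
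\]

By (A.2), $\max_mP(\xi=m)e^{2\theta H(m)}\le C\lambda^{-1/2}$. Using this bound for one cell in the conditional representation, we get $E_0e^{\theta\Lambda_n}\le C\sqrt k\,(Ee^{2\theta H(\xi)})^{k-1}$. By the central limit theorem and (A.3), $Ee^{2\theta H(\xi)}\to(1-2\theta)^{-1/2}$. This gives the upper bound in (A.9).

For the lower bound, the same two facts show that for each real $t$
\[
\phi(t):=\log E\bigl[e^{2\theta H(\xi)+tU};\xi\ge\lambda/2\bigr]\to-\tfrac12\log(1-2\theta)+\frac{t^2}{2(1-2\theta)}.
\]
Again $\phi$ has a minimum at some $t_*\to0$. The corresponding tilted law on $\{m\ge\lambda/2\}$ has mean $\lambda$, variance asymptotic to $\lambda/(1-2\theta)$ and third absolute central moment $O(\lambda^{3/2})$. It is log-concave for large $n$, because $w(m)/\log\frac{m+2}{m+1}\to1$. With these $\phi$ and $\xi_i^*$, the right side of (A.6) is a lower bound for $E_0e^{\theta\Lambda_n}$. By (LL) the fraction in it has a positive limit, and (A.9) follows.

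If $y/k$ has a finite limit, then (3.2) follows from (A.9) and (PS). Let $y/k\to\infty$, so that $G(y)\sim y/2$. Markov's inequality with $\theta$ close to $1/2$ gives the required upper bound for the probability. For the lower bound, let $\eta'$ be the total count in $\lfloor k/2\rfloor$ cells, and put $a=\lfloor k/2\rfloor/k$. By the log-sum inequality, $\Lambda_n\ge2nK(\eta'/n,a)$. For $m=\lceil na+(1+\delta)\sqrt{ny}/2\rceil$ we have $2nK(m/n,a)\sim(1+\delta)^2y$. It remains to apply (ZS) to $P_0(\eta'\ge m)$ and to let $\delta\to0$.

\head{Proof of (ii).} We treat both statistics at once. Up to an additive constant, each of them has the form $F=\sum f(\eta_i)$. Put $w_f=\Delta^2f/2$ and $\beta_f=\lambda Ew_f(\xi)$. For $\Lambda_n$ we have $w_f=w$ and $\beta_f=\beta$. For $\X_n$ we have $w_f=1/\lambda$ and $\beta_f=1$.

Let $B_{m,q}$ denote a binomial variable with parameters $m$ and $q$. Uniformly in $|kq-1|\le\max|u_i|$,
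\[
Ew_f(B_{n-2,q})\sim\beta_f/\lambda,\qquad Ew_f^2(B_{n-2,q})=O(\beta_f^2/\lambda^2).
\tag{A.10}
\]
For $\X_n$ this is trivial. For $\Lambda_n$ and bounded $\lambda$ it follows from the Poisson approximation, since $w$ is bounded and $Ew(\xi)\ge c$. If $\lambda\to\infty$, then $\lambda w(B_{n-2,q})\to1$ in probability, and by (A.4) its second moment is at most $8\lambda^2/\{n(n-1)q^2\}=O(1)$.

The second derivative of $Ef(B_{n,q})$ with respect to $q$ is $2n(n-1)Ew_f(B_{n-2,q})$. Since $\sum u_i=0$, Taylor's formula and (A.10) give $E_1F-E_0F\sim\beta_fn\eps$.

Let $\zeta_1,\dots,\zeta_n$ be the cells of the observations. We have $E_1[F\mid\zeta_1=i]=\mbox{const}+A(q_i)$, where $A(q)=E\Delta f(B_{n-1,q})$. By (A.10), $A'(q)=O(k\beta_f)$. Hence $\Var_1E_1[F\mid\zeta_1]=O(\beta_f^2\eps)$.

Let $\eta_i''$ be the counts of $\zeta_3,\dots,\zeta_n$. Apart from terms which do not involve $\zeta_1$ or do not involve $\zeta_2$, the statistic $F$ equals $D=2w_f(\eta''_{\zeta_1})\ind\{\zeta_1=\zeta_2\}$. So the components of the Hoeffding decomposition of $F$ which involve both $\zeta_1$ and $\zeta_2$ have total variance at most $E_1D^2=O(\beta_f^2/(k\lambda^2))$. Summing over single observations and over pairs, we get
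\[
\Var_1F=O\bigl(\beta_f^2(n\eps+k)\bigr)=o\bigl((\beta_fn\eps)^2\bigr).
\]
This proves the $L_2$ convergence for both statistics. The formula for $s(\Lambda_n)$ follows from (3.2) with $y=(1\pm\delta)n\eps$ and from (A.1).\done

\subsection*{A.3. Proof of Theorem 2: the upper bound}

Let $\zeta_1,\zeta_2,\dots$ be independent observations under $\mathbb H_0$, and let $\eta_i(m)$ be the counts of the first $m$ of them. Put
\[
M_m=\sum_i\frac{\eta_i^2(m)}{p_i}-m^2-m(k-1)=m(\X_m-k+1).
\]
This sequence is a martingale. Rempa{\l}a and Weso{\l}owski (2016) used the martingale structure of $\X_n$ for limit theorems. We use it to compare different sample sizes, which allows us to pass to Poisson counts at the cost of a constant factor.

\head{Lemma A.2.} {\it Let $t/\sqrt\nu\to\infty$. For large $n$ and all $m\le m'\le2n$,}
\[
P(M_{m'}\ge(1-\delta)nt)\ge\tfrac12P(M_m\ge nt).
\]

\head{Proof.} Put $l=m'-m$. We have
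\[
M_{m'}-M_m=\tilde M_l+2\sum_{j=m+1}^{m'}\Bigl(\frac{\eta_{\zeta_j}(m)}{p_{\zeta_j}}-m\Bigr),
\]
where $\tilde M_l$ is computed from the $l$ new observations. Condition on $\zeta_1,\dots,\zeta_m$. The terms of the sum are independent and centered, with variance $M_m+m(k-1)$. By (2.3), $\tilde M_l$ is centered and has variance at most $2kl^2+lV$. So on $\{M_m\ge nt\}$ the increment has conditional variance at most $48n^2\nu+16nM_m$. By Chebyshev's inequality, the conditional probability that it is below $-\delta M_m$ is at most $\delta^{-2}(48\nu/t^2+16/t)$, which tends to 0.\done

Let $N$ be a Poisson variable with mean $n$, independent of the observations. The counts $\xi_i=\eta_i(N)$ are independent Poisson variables with means $\lambda_i$. Define $U_i$, $H_i$ and $Q_i$ as in Section A.1, and put
\[
Z_i=U_i^2,\qquad a_i=\frac1{\lambda_i}-\frac kn,\qquad L_i=a_i(\xi_i-\lambda_i),
\]
\[
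Y_i=Z_i-1-\frac kn(\xi_i-\lambda_i)=Q_i+L_i,\qquad S=\sum_iY_i.
\]
By (2.2), $k/n\le1/\lambda$ and $|a_i|\le1/\lambda$. The variables $Y_i$ are centered, with variances $v_i=2+\lambda_ia_i^2$. Direct computation gives
\[
\sum_iv_i=2\nu,\qquad M_N=nS-(N-n)^2+N.
\tag{A.11}
\]
Since $H_i=Z_i\psi(\xi_i/\lambda_i-1)$, $\psi$ decreases and $\lambda_i\ge\lambda$, we also have
\[
H_i\ge J(Z_i),\qquad\mbox{and}\qquad H_i\ge Z_i/2\ \mbox{ if }\ \xi_i\le\lambda_i.
\tag{A.12}
\]

Apply Lemma A.2 with $m=n$ and average over $m'=N\in[n,2n]$. Since $P(n\le N\le2n)\to1/2$, (A.11) gives for large $n$
\[
P_0(\X_n\ge k-1+y)\le5P(S\ge(1-2\delta)y,\ N\ge n).
\]
In view of (A.1), the upper bound for the probability in (4.3) follows from the next lemma.

\head{Lemma A.3.} {\it If $y/\sqrt\nu\to\infty$ and (4.2) holds, then $P(S\ge y,\,N\ge n)\le e^{-(1-o(1))I}$.}

\head{Proof.} Let $1/\delta\ge2$ be an integer. We shall choose a truncation level $b$ with $J(b)/\log\nu\to\infty$, and variables $T_i$ depending only on $\xi_i$. Put
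\[
T=\sum_iT_i\ind\{Z_i\le b\},\qquad W=\sum_iZ_i\ind\{Z_i>b\}.
\]
The choice will have the following two properties for large $n$.

\smallskip\noindent
(a) $P(S\ge y,\ N\ge n,\ T+W<y)\le e^{-I}$.

\noindent
(b) For each $s\in\{\delta y,2\delta y,\dots,y\}$ there are $\theta\ge0$ and $g_i\ge0$ such that
\[
E\bigl[e^{\theta T_i};Z_i\le b\bigr]\le e^{g_i},\qquad \theta s-\sum_ig_i\ge(1-\delta)\min\{G(s),I\}-o(I).
\]

We first show that this suffices. By subadditivity and (A.12), $J(W)\le\sum H_i\ind\{Z_i>b\}$. Independence and (A.3) give
\[
Ee^{\theta T+(1-\delta)J(W)}\le\prod_i\Bigl(e^{g_i}+\frac2\delta e^{-\delta J(b)}\Bigr)\le\exp\Bigl\{\sum_ig_i+o(1)\Bigr\},
\]
because $k\le\nu$. The same bound holds with $\theta=0$ and $g_i=0$.

The event $\{T+W\ge y\}$ is covered by $\{W\ge(1-\delta)y\}$ together with the events $\{T\ge s,\ W\ge(1-\delta)y-s\}$, where $s=\delta y,\dots,(1-\delta)y$. By Markov's inequality, each of these $1/\delta$ events has probability at most $\exp\{-(1-\delta)I((1-\delta)y)+o(I)\}$. Since $I((1-\delta)y)\ge(1-\delta)^2I$ and $I\to\infty$, the lemma follows.

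It remains to obtain (a) and (b). There are two cases.

\head{Case 1: $I=o(y)$.} Put $\omega=\min\{J(y)/\log\nu,\ y/I\}^{1/2}$, which tends to infinity. Take $b=y/\omega$ and $T_i=Y_i$. Then $b/2\ge J(b)\ge\omega\log\nu$ and $b\ge\omega I$.

We have $Y_i\le Z_i$ whenever $\xi_i\ge\lambda_i$. So $S\le T+W$ unless some cell has $Z_i>b$ and $\xi_i<\lambda_i$. By (A.2) and (A.12), this has probability at most $2ke^{-b/2}$, which proves (a).

Next we check that $I/y=o(J(b)/b)$. If $b/\lambda$ is bounded, this holds because $J(b)/b\ge c$. If $b/\lambda\to\infty$, it holds because
\[
\frac{J(y)/y}{J(b)/b}\sim\frac{\log(\omega b/\lambda)}{\sqrt\omega\,\log(b/\lambda)}\to0.
\]
Put $\theta_*=2I/(\delta y)$. By the above and Lemma A.1(ii),
\[
\kappa:=\max\{\theta_*,\ \theta_*/\lambda,\ \theta_*b/J(b)\}\to0.
\]
The concavity of $J$ and (A.12) give
\[
\theta_*Z_i\le\kappa H_i\qquad\mbox{on }\{Z_i\le b\}.
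\tag{A.13}
\]
We claim that for large $n$, all $i$ and all $\theta\in[0,\theta_*]$,
\[
E\bigl[e^{\theta Y_i};Z_i\le b\bigr]\le\exp\{(1+\delta)\theta^2v_i/2\}.
\tag{A.14}
\]
For real $x$ we have $e^x\le1+x+x^2/2+x_+^3e^x$ and $1+x+x^2/2\ge0$. Hence every centered variable $X$ satisfies
\[
E\bigl[e^X;Z_i\le b\bigr]\le1+\tfrac12EX^2+E\bigl[X_+^3e^X;Z_i\le b\bigr].
\tag{A.15}
\]
We distinguish three kinds of cells.

Let $\lambda_i\le1$. Then $Y_i\le1/\lambda$ if $\xi_i=0$, and $Y_i\le Z_i\le\xi_i^2/\lambda_i$ otherwise. Hence $\theta Y_i\le16\kappa$ on $\{\xi_i\le4\}$. For a value $\xi_i=m\ge5$ with $Z_i\le b$, the bounds (A.2) and (A.13) give $P(\xi_i=m)e^{\theta Y_i}\le e^{-H_i/2}\le(e\lambda_i/m)^{m/2}$. So for $X=\theta Y_i$ the last term in (A.15) is at most
\[
16\kappa e^{16\kappa}\theta^2v_i+\kappa\theta^2\sum_{m\ge5}m^6\lambda_i^{-2}(e\lambda_i/m)^{m/2}\le C\kappa\theta^2v_i.
\]

Let $\lambda_i>1$ and $v_i\le1/\kappa$. Then $|Y_i|\le C\sqrt{v_i}(1+U_i^2)$, and $\theta Y_i\le\kappa H_i+|U_i|$ on $\{Z_i\le b\}$. By (A.3) and the Schwarz inequality, the last term in (A.15) is at most $C\theta^3v_i^{3/2}\le C\sqrt\kappa\,\theta^2v_i$.

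Let $\lambda_i>1$ and $v_i>1/\kappa$. We apply H\"older's inequality to $e^{\theta L_i}e^{\theta Q_i}$, with the exponent $r=1+\delta/2$ and its conjugate $r'$. Since $|\theta a_i|\le\kappa$,
\[
\log Ee^{r\theta L_i}=\lambda_i(e^{r\theta a_i}-1-r\theta a_i)\le(1+o(1))r^2\theta^2v_i/2.
\]
Since $Q_i\le Z_i$, the bounds (A.3), (A.13) and (A.15) give
\[
E\bigl[e^{r'\theta Q_i};Z_i\le b\bigr]\le1+C\theta^2\le\exp\{C\kappa\theta^2v_i\},
\]
where $C$ depends only on $\delta$. This completes the proof of (A.14).

Now take $\theta=\theta_0/(1+\delta)$, where $\theta_0=\min\{s/(2\nu),\theta_*\}$. By (A.11), (A.14) and $s\ge\delta y$,
\[
\theta s-\sum_ig_i=\frac{\theta_0s-\nu\theta_0^2}{1+\delta}\ge\frac{\theta_0s}{2(1+\delta)}\ge(1-\delta)\min\Bigl\{\frac{s^2}{4\nu},I\Bigr\}.
\]
As $G(s)\le s^2/(4\nu)$, this proves (b).

\head{Case 2: $I\ge cy$.} The inequalities $I\le y^2/(4\nu)$ and $I\le y\psi(\sqrt{y/\lambda})$ give $\nu=O(y)$ and $y=O(\lambda)$. So $\lambda\to\infty$ and $k=O(I)$. Take $b=y\{\log\nu/J(y)\}^{1/2}$ and $T_i=Z_i-1$. Then $J(b)/\log\nu\to\infty$ by (A.1). On $\{N\ge n\}$ we have $S\le\sum(Z_i-1)\le T+W$, which gives (a).

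Since $b=o(\lambda)$, we have $J(b)/b\to1/2$. So for large $n$ and $\theta\le(1-\delta)/2$ it holds that $\theta Z_i\le(1-\delta/2)H_i$ on $\{Z_i\le b\}$. By (A.3), the variables $e^{\theta T_i}\ind\{Z_i\le b\}$ are uniformly integrable. The central limit theorem now gives, uniformly in $i$ and in $\theta\in[0,(1-\delta)/2]$,
\[
E\bigl[e^{\theta T_i};Z_i\le b\bigr]\le e^{g(\theta)+o(1)},\qquad g(\theta)=-\theta-\tfrac12\log(1-2\theta).
\]
Take $\theta=(1-\delta)\theta_0$, where $\theta_0=s/(2\nu+2s)$. The function $g$ is convex and nonnegative, $g(0)=0$, and $k\le\nu$. Therefore
\[
\theta s-kg(\theta)\ge(1-\delta)\{\theta_0s-\nu g(\theta_0)\}=(1-\delta)G(s).
\]
The accumulated error is $o(k)=o(I)$, so (b) holds.\done

\subsection*{A.4. Proof of Theorem 2: the lower bound}

By Lemma A.1(i) it suffices to consider two situations. In the first one, $I\sim J(y)$. In the second one, $y=O(\nu)$ and $G(y)=O(J(y))$.

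\head{The first situation.} Put $m=\min\{n,\lceil\lambda+(1+\delta)\sqrt{y\lambda}\,\rceil\}$, and note that $y\lambda\to\infty$. If $\eta_1=n$, then $\X_n$ takes its largest value, which is at least $k-1+y$. If $\eta_1=j$ with $m\le j<n$, then
\[
\X_n=\frac{(j-\lambda)^2}{\lambda(1-p_1)}+\frac{n-j}{n-\lambda}\,\tilde\X,
\]
where $\tilde\X$ is Pearson's statistic for the remaining $n-j$ observations and $k-1$ cells. Since $(k-1)\lambda\le n-\lambda$, for large $n$ we get
\[
E_0[\X_n\mid\eta_1=j]-(k-1)\ge\frac{(j-\lambda)^2-(j-\lambda)}\lambda-1\ge(1+\delta)y.
\]
The quantity $V$ of the reduced model equals $(1-p_1)^2\Var(1/p_\zeta\mid\zeta\ne1)$, which is at most $(1-p_1)V$. By (2.3), the conditional variance of $\X_n$ is therefore at most $2\nu=o(y^2)$. Hence, for large $n$,
\[
P_0(\X_n\ge k-1+y)\ge\tfrac12P_0(\eta_1\ge m).
\]

Put $u=m/\lambda-1$ and $v=(m-\lambda)/(n-\lambda)$, so that $v\le\min\{1,2p_1u\}$. Then $nK(m/n,p_1)=\lambda h(u)+(n-\lambda)h(-v)$. Since $h(-v)\le v^2$, the ratio of the second term to the first one is at most
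\[
\frac{uv}{h(u)}\le\frac{2\min\{1,2p_1u\}}{\log(1+u)}\le\frac2{\log(1+1/(2p_1))}\to0.
\]
Moreover, $\lambda h(u)\le(1+2\delta)^2J(y)$ for large $n$. By (ZS), $-\log P_0(\eta_1\ge m)\le\{(1+2\delta)^2+o(1)\}J(y)$, as required.

\head{The second situation.} By (A.1), $I$ is now of exact order $y^2/\nu$. So Lemma A.1(ii) gives $y=o(\lambda\nu)$. The next lemma concerns only the Poisson counts, and $n$ need not be an integer in it.

\head{Lemma A.4.} {\it Suppose that $y/\sqrt\nu\to\infty$, $y=O(\nu)$, $y=o(\lambda\nu)$ and $G(y)=O(J(y))$. Put $d=\min\{n,\sqrt{ny}\}$. Then, for large $n$,}
\[
P\bigl(S\ge(1-2\delta)y,\ |N-n|\le\delta d\bigr)\ge e^{-(1+\delta)I}.
\]

\head{Proof.} By (2.2), $\nu\min\{1,\lambda\}\le3k/2$. So $y=O(k)$ and $y\lambda=O(n)$. It follows that $I=o(\lambda y)=o(n)$ and $\sqrt{y\lambda}=o(d)$. Also, $y\lambda\to\infty$ and $I\to\infty$.

Let $s$ attain the minimum in (4.1), and put $z=y-s$. If one of these two numbers is smaller than $\delta y$, replace it by 0. Then $s+z\ge(1-\delta)y$ and $G(s)+J(z)\le I$. Put $S'=\sum_{i\ge2}Y_i$ and $N'=\sum_{i\ge2}(\xi_i-\lambda_i)$. By independence, it suffices to prove that, with suitable terms $o(y)$,
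\[
P\bigl(Y_1\ge z-o(y),\ |\xi_1-\lambda|\le2\sqrt{y\lambda}\,\bigr)\ge e^{-J(z)-o(I)},
\tag{A.16}
\]
\[
P\bigl(S'\ge s-o(y),\ |N'|\le\delta d/2\bigr)\ge e^{-G(s)-\delta I/2}.
\tag{A.17}
\]
For $z=0$ and $s=0$, respectively, these bounds follow from Chebyshev's inequality.

Let $z\ge\delta y$. If $\xi_1-\lambda\ge\sqrt{z\lambda}$, then $Y_1\ge Z_1\{1-1/(\xi_1-\lambda)\}-1\ge z-o(y)$. By (ZS), this event has probability at least $e^{-(1+o(1))J(z)}$. The event $\xi_1-\lambda\ge2\sqrt{z\lambda}$ has probability at most $2e^{-J(4z)}\le2e^{-2J(z)}$. As $J(z)\to\infty$, (A.16) follows.

Let $s\ge\delta y$. We prove (A.17) separately for $y=o(\nu)$ and for $y\ge c\nu$.

Suppose first that $y=o(\nu)$. Then $G(s)\sim s^2/(4\nu)$ and $I=o(\min\{n,y\})$. By (A.2), the condition on $N'$ fails with probability at most $2e^{-c\min\{n,y\}}$, so it may be ignored. Fix a large number $A$ and put $D=(2A\nu/s)^2$. Then $D$, $\lambda^2D$ and $\nu/D$ all tend to infinity. Every cell satisfies
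\[
E|Y_i|^3\le Cv_i(\sqrt{v_i}+1/\lambda).
\]
For $\lambda_i>1$ this follows from $|Y_i|\le C\sqrt{v_i}(1+U_i^2)$. For $\lambda_i\le1$ it follows from $E|Q_i|^3\le C/\lambda_i$ and $E|L_i|^3\le C\lambda_i|a_i|^3$.

There are at most $2\nu D^{-3/4}=o(y)$ cells with $v_i>D^{3/4}$. For each of them we use the inequality $Y_i\ge-1-(k/n)(\xi_i-\lambda_i)$. The variance of its right side is $v_i+O(1+1/\lambda)=(1+o(1))v_i$. We write such a $\xi_i$ as a sum of independent Poisson variables with means at most $\min\{1,\lambda^2\}$. This splits the linear term into centered pieces, each with variance $v\le1$ and third absolute moment at most $Cv/\lambda$.

We have thus bounded $S'$ from below, up to $o(y)$, by a sum of independent centered variables. Each of them has variance $v\le D^{3/4}$ and third absolute moment $o(v\sqrt D)$, uniformly. Since $v_1\le2+1/\lambda=o(\nu)$, their total variance is $(2+o(1))\nu$.

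Collect these variables into $r$ groups with variances in $[D,D+D^{3/4}]$, leaving a remainder with variance smaller than $D$. Then $r\sim2\nu/D=s^2/(2\nu A^2)$. By the Berry--Esseen theorem, the sum of each group exceeds $A\sqrt D$ with probability $\bar\Phi(A)+o(1)$, uniformly over the groups. The remainder exceeds $-2\sqrt D$ with probability at least $3/4$. If all these independent events occur, then $S'\ge(rA-2)\sqrt D-o(y)=s-o(y)$. Their joint probability is at least
\[
\exp\Bigl\{-(1+o(1))\,\frac{s^2}{4\nu}\cdot\frac{2|\log\bar\Phi(A)|}{A^2}\Bigr\}.
\]
For large $A$ this gives (A.17).

Suppose now that $y\ge c\nu$. Then $G(y)=O(J(y))$ implies $y=O(\lambda)$. So $\lambda\to\infty$, $\nu\sim k$, $k^2=O(n)$ and $d=\sqrt{ny}$. We may assume that $s/k\to t\in(0,\infty)$. Fix a large integer $l$ and divide the cells $2,\dots,k$ into groups of size $l$, leaving fewer than $l$ cells over. For a group $B$ consider the event
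\[
\sum_{i\in B}U_i^2\ge l(1+t),\qquad \Bigl|\sum_{i\in B}\sqrt{\lambda_i}\,U_i\Bigr|\le\Bigl(\sum_{i\in B}\lambda_i\Bigr)^{1/2}.
\]
The second inequality restricts the projection of $(U_i)_{i\in B}$ on one unit vector. We use the central limit theorem, the compactness of the unit sphere and the rotation invariance of the normal law. They show that, uniformly in $B$, the event has probability at least $\pi_l-o(1)$, where
\[
\pi_l=P(\chi_1^2\le1)\,P(\chi^2_{l-1}\ge l(1+t)).
\]
By Cram\'er's theorem, $-l^{-1}\log\pi_l\to\gamma(t)$ as $l\to\infty$. With probability at least $3/4$, the cells left over contribute at most $2\sqrt n$ to $|N'|$.

If all these independent events occur, then the Schwarz inequality gives $|N'|\le\sqrt{nk/l}+2\sqrt n$. This is at most $\delta d/2$ when $l$ and $n$ are large. Moreover, $S'\ge kt-O(1)-kd/n=s-o(y)$. The joint probability is at least $\frac34(\pi_l-o(1))^{k/l}$, and $G(s)\sim k\gamma(t)$. So (A.17) holds for large $l$.\done

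We apply Lemma A.4 with the Poisson mean $n'=(1-\delta)n$ in place of $n$. This changes $\lambda$, $\nu$, $G$ and $J$ by bounded factors, so the assumptions remain valid. It does not increase $I$, because $\lambda$ decreases and $\nu$ does not. On the event in Lemma A.4 we have $N\le n$, and (A.11) gives $M_N\ge n'(1-2\delta-\delta^2)y\ge(1-4\delta)ny$. Since $N$ is independent of the observations, Lemma A.2 yields
\[
P(M_n\ge(1-5\delta)ny)\ge\tfrac12\max_{m\le n}P(M_m\ge(1-4\delta)ny)\ge\tfrac12e^{-(1+\delta)I}.
\]
We replace $y$ by $y/(1-5\delta)$, use (A.1) and let $\delta\to0$. This completes the proof of Theorem 2.\done

\subsection*{A.5. Proofs of Proposition 1 and Remark 2}

\noindent{\bf Proof of Proposition 1.} Let first $0<x<\infty$. In case (i) we have $y=o(\nu)$, $y/\lambda\to\infty$ and $\log\sqrt{y/\lambda}\sim\frac13\log(\nu/\lambda)$. Hence $G(by)/G(y)\to b^2$ and $J(by)/J(y)\to\sqrt b$. By monotonicity, both limits are uniform in $b\in[0,1]$. Moreover,
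\[
\frac{J(y)}{G(y)}\sim\frac{4\nu\sqrt\lambda\,\log(\nu/\lambda)}{3y^{3/2}}\to\Bigl(\frac{32}{27x^3}\Bigr)^{1/2}.
\]
So $I/G(y)\to e_1(x)$. In case (ii) the claim follows on dividing (4.1) by $\nu$.

In both cases the limit of $J(y)/G(y)$ tends to infinity as $x\to0$ and to 0 as $x\to\infty$. The ratio $J(y)/G(y)$ decreases in $y$. So the values $x=0$ and $x=\infty$ are covered by Lemma A.1(i).

The equality $e_1(x)=1$ holds if and only if $(1-b)(1+b)^2\le32/(27x^3)$ for all $b\in[0,1]$. The left side has maximum $32/27$, attained at $b=1/3$. So the condition means that $x\le1$. For $x>1$ the minimum in (4.4) is attained at some $b<1$, and strict monotonicity follows.

In case (iii) with $x>0$ we have $y/\nu\to\infty$. Then $G(y)\sim y/2$, and $I\sim J(y)$ by Lemma A.1(i). This gives the limit $e_3(x)$. If $x=0$, then $J(z)\ge(1-o(1))z/2$ uniformly in $z\le y$. Since $G(y)\le G(s)+(y-s)/2$, we get $I\sim G(y)$.\done

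\noindent{\bf Proof of Remark 2.} Put $\mu=n^2/(2k)$, so that $\mu\to\infty$ and $\mu=O(\log^2k)$. For $y=tn$ we have $J(y)\sim(t\mu/2)^{1/2}\log k$. If $t$ is small, this exceeds $y^2/(2k)=t^2\mu$ for large $n$. Then $J(z)\ge zy/(2k)\ge G(y)-G(y-z)$ for all $z\le y$. Hence $I=G(y)\sim\mu t^2/2$.

Let $j=\lceil(1+t)\mu\rceil$. Suppose that exactly $j$ cells contain two observations and that no cell contains more. Then $\X_n=k-n+2kj/n\ge k+y$. This event has probability
\[
\frac{n!}{2^jj!\,(n-2j)!}\cdot\frac{k(k-1)\cdots(k-n+j+1)}{k^n}\sim\frac{e^{-\mu}\mu^j}{j!}=e^{-(1+o(1))\mu h(t)}.
\]
Since $h(t)<t^2/2$, the relation (4.3) fails.\done

\subsection*{A.6. Proofs of Theorems 3 and 4}

\noindent{\bf Proof of Theorem 3.} The $L_2$ convergence was proved in Section A.2. For equiprobable cells $\lambda\nu=n$. So by (2.5), Theorem 2 applies to $y=(1\pm\delta)n\eps$. Together with (A.1) it gives $s(\X_n)=I(n\eps)$. The remaining claims follow from Theorem 1(ii) and Proposition 1, because $\lambda/\nu=n/k^2$ and $y_c=n\eps_c$.\done

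\noindent{\bf Proof of Theorem 4.} Write $I=I(n\eps)$. Theorems 1 and 3 apply to every sequence of sample sizes $m$ for which the analogue of (2.5) holds. Along such a sequence, the power of a test tends to 1 if its slope is at least $(1+\delta)I$, and it tends to 0 if its slope is at most $(1-\delta)I$. The sequence is arbitrary, so these conclusions hold uniformly over the ranges of $m$ used below.

Let $m=an$. Under (F), the parameter $\nu$ is unchanged and $\lambda$ is multiplied by $a$. Under (P), up to factors tending to 1, $\lambda$ is unchanged and $\nu$ is multiplied by $a$. The slope of Pearson's statistic is therefore asymptotic to
\[
\min_{s+z=n\eps}\{G(as)+aJ(z)\}\qquad\mbox{or}\qquad\min_{s+z=n\eps}\{aG(s)+J(az)\},
\]
respectively. By (A.1), both expressions are at least $\sqrt a\,I$ for $a\ge1$ and at most $\sqrt a\,I$ for $a\le1$. Hence $n_\X\sim n$.

(i) Under (P), the slope of the likelihood ratio statistic is asymptotic to $\rho^2(\lambda_0)\lambda_0m\eps^2/4$ whenever $m\eps^2\to\infty$. Since $I\to\infty$, we get $n_\Lambda\sim4I/\{\rho^2(\lambda_0)\lambda_0\eps^2\}$. Thus $n_\Lambda/n\sim I/\{\rho^2(\lambda_0)G(n\eps)\}$, and Proposition 1(i) gives (5.1).

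(ii) Under (F), this slope is $\rho^2(m/k)G(m\eps)$. Put $m_*=G^{-1}(I)/\eps$. Then $m_*\le n$, and $m_*\eps/\sqrt k\to\infty$ because $I\to\infty$. Since $0<\inf\rho\le\rho\le1$, (A.1) gives $(1-o(1))m_*\le n_\Lambda\le Cm_*$. This proves (5.2) if $m_*/n\to0$. If $m_*\ge cn$, then $\rho(m/k)\to1$ uniformly in $m\in[m_*,Cm_*]$. So $n_\Lambda\sim m_*$, and (5.2) follows again.

For $0<x<\infty$, the two particular limits follow from $G(s)\sim s^2/(4k)$ for $s=o(k)$ and from $G(s)\sim s/2$ for $s/k\to\infty$. For $x=0$ and $x=\infty$ they follow from (A.1), which gives $I/G(n\eps)\le m_*/n\le\{I/G(n\eps)\}^{1/2}$.\done

\end{document}
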